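\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{prf}[1][Proof]{\par\noindent\textbf{#1:}\ }{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\smnoind}{\smallskip\noindent}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\KH}{\mathfrak{H}}
\newcommand{\IT}{\mathfrak{T}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Affine actions on ranges of derivations]{Affine actions on ranges of derivations, property $(T)$ and character amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
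Chen, Lau and Ng characterized property $(T)$, amenability and compactness of a second countable locally compact group $G$ through derivations, one-sided Hochschild cohomology and fixed points. We give a short and self-contained proof of their theorem. The main observation is that a derivation $\theta$ of $C_c(G)$ makes $G$ act affinely on the closure of $\{\theta(f):\int_G f=1\}$, simply by translating $f$, and that any fixed point of this action implements $\theta$. The coefficient module need not be non-degenerate, separable or dual. The proof applies to all $\sigma$-compact locally compact groups.
\end{abstract}
\maketitle

\section{Introduction}

A locally compact group $G$ has \emph{property $(T)$} if each of its continuous unitary representations with almost invariant unit vectors fixes a non-zero vector. For $\sigma$-compact groups, Delorme \cite{Del} and Guichardet \cite{Gui} identified this with the fixed point property for isometric actions on Hilbert spaces. The group is \emph{amenable} if $L^\infty(G)$ carries a left invariant mean. Day \cite{Day} expressed amenability as a fixed point property, while Johnson \cite{Joh} and Lau \cite{Lau} expressed it through derivations of $L^1(G)$.

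\medskip

Following Kyed's work on discrete quantum groups \cite{Kyed}, Chen, Lau and Ng showed that derivations of the smaller algebra $C_c(G)$ detect both property $(T)$ and compactness. Their main result \cite[Theorem 1.1]{CLN} is the second countable case of the theorem below. Here $\ep(f):=\int_G f(t)\,dt$, and the remaining terms are recalled in Section 2.

\begin{thm}\label{thm:main}
Let $G$ be a $\sigma$-compact locally compact group. Within each of the following lists, the four conditions are equivalent.

\smnoind
(a) Property $(T)$.
\begin{itemize}
\item[(T1)] $G$ has property $(T)$.
\item[(T2)] $(C_c(G),\ep)$ has property $(FH)$.
\item[(T3)] $H^1(\tilde C_c^0(G);\KH)=0$ for each continuous unitary representation of $G$ on a Hilbert space $\KH$.
\item[(T4)] Continuous isometric affine actions of $G$ on Hilbert spaces have fixed points.
\end{itemize}

\smnoind
(b) Amenability.
\begin{itemize}
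\item[(A1)] $G$ is amenable.
\item[(A2)] $L^1(G)$ is $\ep$-amenable.
\item[(A3)] $H^1(\tilde L^1_0(G);E^*)=0$ for each bounded dual Banach left $G$-module $E^*$.
\item[(A4)] A weak$^*$-continuous affine action of $G$ on a dual Banach space has a fixed point whenever it has a norm-bounded orbit.
\end{itemize}

\smnoind
(c) Compactness.
\begin{itemize}
\item[(C1)] $G$ is compact.
\item[(C2)] $C_c(G)$ is $\ep$-amenable.
\item[(C3)] $H^1(\tilde C_c^0(G);E^*)=0$ for each dual Banach left $G$-module $E^*$.
\item[(C4)] Continuous affine actions of $G$ on quasi-complete locally convex spaces have fixed points.
\end{itemize}
\end{thm}

The proof in \cite{CLN}, which is the only proof of the whole theorem known to us, converts derivations into group cocycles in several stages. It reduces to non-degenerate modules (Lemmas 4.4 and 4.5 there), recovers a representation of $G$ (Lemma A.2), and constructs a cocycle as a locally uniform weak$^*$-limit (Lemmas 3.2 and A.1). For Hilbert spaces, it then needs an automatic continuity theorem for cocycles, and this is where second countability enters. It concludes by appealing to the theorems of Delorme--Guichardet, Day and Lau, and to the compactness of amenable groups with property $(T)$.

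\medskip

We avoid this conversion. Given a derivation $\theta$ of $C_c(G)$, we let $G$ act on values of $\theta$ by
\begin{equation}\label{eqt:action}
\alpha_s\big(\theta(f)\big):=\theta(\delta_s*f)\qquad (s\in G;\ \ep(f)=1).
\end{equation}
One estimate shows that this is well defined, and the group law and norm-continuity are inherited from translations (Lemma \ref{lem:key}). This proves (T4)$\Rightarrow$(T2) and (C4)$\Rightarrow$(C2) together, with none of the stages above. Each part of the theorem is then a single cycle
$$(1)\Rightarrow(4)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1),$$
in which $(2)\Rightarrow(3)$ is an algebraic identity and $(3)\Rightarrow(1)$ comes from one explicit derivation. None of the theorems named in the previous paragraph, and no result of \cite{CLN}, is assumed.

\medskip

Our contribution is the use of \eqref{eqt:action} and the resulting arrangement of the proof. That formula is an affine version of the usual recipe for recovering a unitary representation from its integrated form \cite[\S3.2]{Fol}, and is related to Johnson's extension of derivations to the measure algebra \cite{Joh}. The other ingredients are known arguments, which we write out in full. The direct sum in Section 4 is a standard device (compare \cite{AW}), and the use of a length function there is folklore (for stronger results on fixed point free actions, see \cite{HP} and \cite{NP}). Section 5 follows the classical passage to topologically invariant means \cite[\S2.2]{Gre} and their application to derivations in \cite{Lau} and \cite{KLP}. The three implications $(1)\Rightarrow(4)$ are classical and are proved in the Appendix.

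\section{Notations}

Vector spaces are complex, topologies are Hausdorff, and an \emph{affine} map is a linear map plus a constant. As in \cite{CLN}, an action $\alpha$ is \emph{continuous} for a given topology if all the maps $\alpha_s$ and all the orbit maps $s\mapsto\alpha_s(y)$ are continuous.

\medskip

Unless stated otherwise, $G$ is a $\sigma$-compact locally compact group with a left Haar measure. We write $\delta_s$ for the point mass at $s$, so that $(\delta_s*f)(t)=f(s^{-1}t)$. For $f\in L^1(G)$, both $\delta_s*f$ and $f*\delta_s$ are $\|\cdot\|_1$-continuous in $s$. We fix:
\begin{itemize}
\item a function $u\in C_c(G)$ with $\ep(u)=1$;
\item an approximate identity $\{h_i\}$ for $L^1(G)$, consisting of non-negative continuous functions of integral one that are supported in a common compact set $U$;
\item compact symmetric sets $K_1\subseteq K_2\subseteq\cdots$ with $K_nK_n\subseteq K_{n+1}$, such that each compact subset of $G$ lies in some $K_n$.
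\end{itemize}

For a compact set $K$, let $C_K(G)$ be the space of continuous functions supported in $K$. The algebra $C_c(G)$ carries the locally convex inductive limit topology $\IT$ of the spaces $(C_K(G),\|\cdot\|_1)$. Thus, a linear map from $C_c(G)$ to a Banach space is continuous exactly when it is $\|\cdot\|_1$-bounded on every $C_K(G)$.

\medskip

Let $A$ be either $C_c(G)$ or $L^1(G)$. A \emph{Banach left $A$-module} is a Banach space $M$ with a representation of $A$, possibly degenerate, that is continuous for the operator norm. Right modules are defined similarly. The \emph{dual} $E^*$ of a right module $E$ is a left module under $(f\cdot\varphi)(x):=\varphi(x\cdot f)$.

A \emph{Banach right $G$-module} is a Banach space $E$ with a continuous linear right action of $G$, and $E^*$ is then a \emph{dual Banach left $G$-module}. By the uniform boundedness principle, $x\cdot f:=\int_G f(s)\,x\cdot s\,ds$ makes $E$ a Banach right $C_c(G)$-module. For $L^1(G)$ to act, the $G$-module has to be \emph{bounded}, in the sense that the operators $x\mapsto x\cdot s$ are uniformly bounded. This requirement in (A3) is implicit in \cite{CLN}.

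\begin{defn}
(a) A \emph{derivation} into a Banach left $A$-module $M$ is a continuous linear map $\theta:A\to M$ with
\begin{equation}\label{eqt:der}
\theta(f*g)=f\cdot\theta(g)+\ep(g)\theta(f)\qquad(f,g\in A).
\end{equation}
It is \emph{inner}, and \emph{implemented by} $\varphi\in M$, if $\theta(f)=\ep(f)\varphi-f\cdot\varphi$ for all $f$.

\smnoind
(b) $A$ is \emph{$\ep$-amenable} if all derivations into dual modules are inner. The pair $(A,\ep)$ has \emph{property $(FH)$} if all derivations into continuous $^*$-representations on Hilbert spaces are inner.

\smnoind
(c) Let $\tilde A:=A\oplus\BC1$, where $1$ acts on $M$ as the identity. For a subalgebra $B\subseteq\tilde A$, the \emph{first left Hochschild cohomology} $H^1(B;M)$ is the space of continuous linear maps $\Xi:B\to M$ with $\Xi(ab)=a\cdot\Xi(b)$ (the \emph{module maps}), modulo those of the form $a\mapsto a\cdot\varphi$.
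\end{defn}

Put $j(f):=f-\ep(f)1$ and $\tilde A^0:=j(A)$. This ideal of $\tilde A$ is the algebra denoted by $\tilde C_c^0(G)$ or $\tilde L^1_0(G)$ in Theorem \ref{thm:main}. Part (a) below is a version of \cite[Proposition 4.8(c)]{CLN} for a single module.

\begin{lem}\label{lem:alg}
Let $M$ be a Banach left $A$-module.

\smnoind
(a) $H^1(\tilde A^0;M)=0$ if and only if every derivation $A\to M$ is inner. In particular, $(2)\Rightarrow(3)$ in each part of Theorem \ref{thm:main}.

\smnoind
(b) Assume that $H^1(\tilde A^0;M)=0$. Let $y$ belong to an algebraic left $A$-module containing $M$, and suppose that $f\mapsto\ep(f)y-f\cdot y$ maps $A$ continuously into $M$. Then some $w\in y+M$ satisfies $f\cdot w=\ep(f)w$ for all $f\in A$.
\end{lem}
\begin{prf}
(a) The map $j:A\to\tilde A^0$ is a linear homeomorphism, and
$$j(f)j(g)=j(f*g)-\ep(f)j(g)-\ep(g)j(f).$$
Hence, for a linear map $\Xi:\tilde A^0\to M$ and $\theta:=\Xi\circ j$,
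$$\Xi\big(j(f)j(g)\big)-j(f)\cdot\Xi\big(j(g)\big)=\theta(f*g)-f\cdot\theta(g)-\ep(g)\theta(f).$$
So module maps correspond to derivations, and $a\mapsto a\cdot\varphi$ corresponds to the derivation implemented by $-\varphi$.

\smnoind
(b) The given map satisfies \eqref{eqt:der}. By part (a), it is implemented by some $\varphi\in M$, and we take $w:=y-\varphi$.
\end{prf}

Since $\tilde A$ is also the unitalization of $\tilde A^0$, every dual module or $^*$-representation of $\tilde A^0$ comes from one of $A$. Allowing all of these as coefficients in the third conditions (properties $(CB)$ and $(CH)$ in \cite{CLN}) therefore gives back the second conditions. Thus, Theorem \ref{thm:main} covers that formulation too.

\section{The affine action defined by a derivation of $C_c(G)$}

\begin{lem}\label{lem:key}
Let $\theta$ be a derivation of $C_c(G)$ into a Banach left module $M$, and let $P$ be the norm-closure of the affine subspace
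$$P_0:=\{\theta(f):f\in C_c(G);\ \ep(f)=1\}.$$

\smnoind
(a) Formula \eqref{eqt:action} defines a norm-continuous affine action $\alpha$ of $G$ on $P$. It is isometric when $M$ is a $^*$-representation on a Hilbert space.

\smnoind
(b) Every fixed point of $\alpha$ implements $\theta$.
\end{lem}
\begin{prf}
(a) Let $a\in C_c(G)$ with $\ep(a)=0$. The functions $\delta_s*h_i*a$ are supported in one compact set and converge to $\delta_s*a$ in $L^1(G)$. Hence, by \eqref{eqt:der},
\begin{equation}\label{eqt:key}
\theta(\delta_s*a)={\lim}_i\,(\delta_s*h_i)\cdot\theta(a).
\end{equation}
As $s$ ranges over a compact set $K$, the functions $\delta_s*h_i$ stay in the unit ball of $(C_{KU}(G),\|\cdot\|_1)$, so they act on $M$ with norms bounded by a constant $\kappa_K$. Taking $a=f-f'$ with $\ep(f)=\ep(f')=1$, we obtain
$$\|\theta(\delta_s*f)-\theta(\delta_s*f')\|\leq\kappa_K\|\theta(f)-\theta(f')\|\qquad(s\in K).$$
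Thus, $\alpha_s$ is well defined on $P_0$. By \eqref{eqt:action}, $\alpha$ is an affine action on $P_0$ with continuous orbit maps. The estimate extends it to an affine action on $P$, whose orbit maps are continuous because they are locally uniform limits of those of $P_0$.

For a $^*$-representation, the identity $(\delta_s*h_i)^**(\delta_s*h_i)=h_i^**h_i$ shows that $\|(\delta_s*h_i)\cdot\theta(a)\|$ does not depend on $s$. By \eqref{eqt:key}, neither does $\|\theta(\delta_s*a)\|$, and so $\alpha$ is isometric.

\smnoind
(b) Let $f,g\in C_c(G)$ with $\ep(f)=1$, and put $L:=(\supp g)(\supp f)$. We have $g*f=\int_G g(s)\,\delta_s*f\,ds$ as a Bochner integral in the $L^1$-closure of $C_L(G)$, to which $\theta|_{C_L(G)}$ extends boundedly. Applying $\theta$ and using \eqref{eqt:der}, we get
$$\int_G g(s)\,\alpha_s(\varphi)\,ds=g\cdot\varphi+\theta(g)$$
for $\varphi=\theta(f)$. Both sides are Lipschitz in $\varphi$, so this holds on all of $P$. At a fixed point $\varphi$, the left side is $\ep(g)\varphi$.
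\end{prf}

The set $P$ is a translate of a closed linear subspace of $M$. After a choice of origin, it is a Banach space (hence quasi-complete), and it is a Hilbert space if $M$ is. This gives the following.

\begin{cor}\label{cor:4to2}
(T4) implies (T2), and (C4) implies (C2).
\end{cor}

\section{Property $(T)$ and compactness}

In parts (a) and (c), the implications $(1)\Rightarrow(4)\Rightarrow(2)\Rightarrow(3)$ are given by the Appendix, Corollary \ref{cor:4to2} and Lemma \ref{lem:alg}(a), respectively. It remains to close the two cycles.

\medskip

\begin{prf}[Proof of (T3)$\Rightarrow$(T1)]
Let $\pi$ be a continuous unitary representation on $\KH$ with almost invariant unit vectors. Choose unit vectors $\xi_n$ with $\|\xi_n-\pi(s)\xi_n\|\leq2^{-n}$ for $s\in K_n$. Then
$${\sum}_{n\geq1}\|\ep(f)\xi_n-f\cdot\xi_n\|\leq2N\|f\|_1\qquad(f\in C_{K_N}(G)).$$
So Lemma \ref{lem:alg}(b) applies to $y:=(\xi_n)\in\KH^\BN$ and $M:=\ell^2(\BN;\KH)$. It yields vectors $w_n\in\KH$ with $\|w_n-\xi_n\|\to0$ and $f\cdot w_n=\ep(f)w_n$ for all $f$. They are non-zero for large $n$, and they are invariant because
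$$\pi(s)w_n=\pi(s)(u\cdot w_n)=(\delta_s*u)\cdot w_n=w_n\qquad(s\in G).$$
Hence $G$ has property $(T)$.
\end{prf}

\begin{prf}[Proof of (C3)$\Rightarrow$(C1)]
The function $\ell(t):=\min\{n\geq1:t\in K_n\}$ is Borel, locally bounded and symmetric. Moreover,
$$\ell(st)\leq\max\{\ell(s),\ell(t)\}+1\leq\ell(s)+\ell(t).$$
Consequently, $|\ell(t)-\ell(s^{-1}t)|\leq\ell(s)$, which gives
$$\|\ep(f)\ell-f*\ell\|_\infty\leq N\|f\|_1\qquad(f\in C_{K_N}(G)).$$
Under left translations, $M:=L^\infty(G)=L^1(G)^*$ is a dual Banach left $G$-module, on which $C_c(G)$ acts by convolution. Lemma \ref{lem:alg}(b), with $y:=\ell\in L^1_{\rm loc}(G)$, yields $w\in\ell+L^\infty(G)$ such that $f*w=\ep(f)w$ almost everywhere, for each $f\in C_c(G)$.

The continuous function $u*w$ and each of its translates $(\delta_s*u)*w$ agree with $w$ almost everywhere, and hence with one another everywhere. So $u*w$ is constant, and $\ell$ is essentially bounded. For large $N$, the open set $G\setminus K_N$ is therefore null, and thus empty.
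\end{prf}

\section{Amenability}

For $F\in L^\infty(G)=L^1(G)^*$, $s\in G$ and $f\in L^1(G)$, define $F\cdot s$ and $F\cdot f$ by
$$\la F\cdot s,g\ra:=\la F,\delta_s*g\ra\quad\text{and}\quad\la F\cdot f,g\ra:=\la F,f*g\ra\qquad(g\in L^1(G)).$$
In particular, $(F\cdot s)(t)=F(st)$ and $1\cdot f=\ep(f)1$.

\begin{lem}\label{lem:mean}
If either (A3) or (A4) holds, there exists $m\in L^\infty(G)^*$ with
\begin{equation}\label{eqt:mean}
m(1)=1\quad\text{and}\quad m(F\cdot f)=\ep(f)m(F)\qquad(F\in L^\infty(G);f\in L^1(G)).
\end{equation}
\end{lem}
\begin{prf}
Let $X$ be the closed subspace of those $F\in L^\infty(G)$ for which $s\mapsto F\cdot s$ is norm-continuous. It is a bounded Banach right $G$-module, on which $F\cdot f=\int_G f(s)\,F\cdot s\,ds$. It contains $F\cdot f$ for every $F\in L^\infty(G)$, because $(F\cdot f)\cdot s=F\cdot(f*\delta_s)$. The hyperplane $Q:=\{q\in X^*:q(1)=1\}$ is a translate of the bounded dual $G$-module $M:=(X/\BC1)^*$.

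There is $q\in Q$ with $f\cdot q=\ep(f)q$ for all $f\in L^1(G)$. Under (A3), this is Lemma \ref{lem:alg}(b), applied to any $y\in Q$. Under (A4), take a fixed point of the dual action of $G$ on $Q$, which is affine, weak$^*$-continuous and has bounded orbits.

Put $m(F):=q(F\cdot u)$ for $F\in L^\infty(G)$. Then $m$ extends $q$, so $m(1)=1$ and
$$m(F\cdot f)={\lim}_i\,q\big((F\cdot h_i)\cdot f\big)={\lim}_i\,\ep(f)\,q(F\cdot h_i).$$
The case $f=u$ shows that $q(F\cdot h_i)\to m(F)$, and \eqref{eqt:mean} follows.
\end{prf}

\begin{prf}[Proof of Theorem \ref{thm:main}(b)]
We have (A1)$\Rightarrow$(A4) by Lemma \ref{lem:average}, and (A2)$\Rightarrow$(A3) by Lemma \ref{lem:alg}(a). In view of Lemma \ref{lem:mean}, it suffices to deduce both (A2) and (A1) from \eqref{eqt:mean}.

Let $\theta:L^1(G)\to E^*$ be a derivation into a dual module. For $x\in E$, define $F_x\in L^\infty(G)$ by $\la F_x,g\ra:=\theta(g)(x)$, and define $\varphi\in E^*$ by $\varphi(x):=m(F_x)$. Relation \eqref{eqt:der} says that
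$$F_x\cdot f=F_{x\cdot f}+\theta(f)(x)\,1.$$
Applying $m$ gives $\ep(f)\varphi=f\cdot\varphi+\theta(f)$. This proves (A2).

Next, $m(F\cdot s)=m((F\cdot s)\cdot u)=m(F\cdot(\delta_s*u))=m(F)$, so $m$ is left invariant. The same is then true of its modulus, the positive functional determined by $|m|(F)=\sup\{|m(F')|:|F'|\leq F\}$ for $F\geq0$. Since $|m|(1)\geq1$, a multiple of $|m|$ is a left invariant mean. This proves (A1).
\end{prf}

\section{Further remarks}

This section is not needed for Theorem \ref{thm:main}. We first recover the supplementary conditions (A3$'$), (C5) and (C6) of \cite{CLN}. They concern the kernels $L^1_0(G)$ and $C_c^0(G)$ of $\ep$ in $L^1(G)$ and $C_c(G)$.

\begin{cor}
(a) $G$ is amenable if and only if $H^1(L^1_0(G);E^*)=0$ for each bounded dual Banach left $G$-module $E^*$.

\smnoind
(b) Compactness of $G$ is equivalent to each of the following.
\begin{itemize}
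\item[(C5)] $C_c^0(G)$ has a bounded approximate identity for the topology $\IT$.
\item[(C6)] $C_c^0(G)$ has a bounded approximate identity for $\|\cdot\|_1$ that lies in some $C_K(G)$.
\end{itemize}
\end{cor}
\begin{prf}
Observe first that if $H^1(\ker\ep;M)=0$, then every derivation $\theta:A\to M$ is inner. Indeed, $\theta|_{\ker\ep}$ is a module map, so after subtracting an inner derivation we may assume that $\theta(f)=\ep(f)\psi$ for some $\psi\in M$. Taking $g=u$ in \eqref{eqt:der} gives $f\cdot\psi=0$, and hence $\psi$ implements $\theta$.

\smnoind
(a) The vanishing implies (A3), by this observation and Lemma \ref{lem:alg}(a). Conversely, suppose that $G$ is amenable. Take $m$ as in \eqref{eqt:mean}, and let $\nu$ be a weak$^*$-cluster point of $\{h_i-m\}$ in $L^\infty(G)^*$. Then $\nu(1)=0$ and $\nu(F\cdot a)=\la F,a\ra$ for $a\in L^1_0(G)$. Given a module map $\Xi:L^1_0(G)\to E^*$, put $\la F_x,g\ra:=\Xi(g-\ep(g)u)(x)$ and $\varphi(x):=\nu(F_x)$. Applying $\nu$ to the identity $F_x\cdot a=F_{x\cdot a}+\Xi(a*u)(x)\,1$ gives $\Xi(a)=a\cdot\varphi$.

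\smnoind
(b) If $G$ is compact, with total mass one, then $\{h_i-1_G\}$ satisfies (C6). The continuity of the inclusions $C_K(G)\to C_c(G)$ gives (C6)$\Rightarrow$(C5). If $\{b_k\}$ is as in (C5) and $\Xi$ is a module map from $C_c^0(G)$ to a dual module, then $\Xi(a)=\lim_k a\cdot\Xi(b_k)=a\cdot\varphi$, where $\varphi$ is a weak$^*$-cluster point of the bounded net $\{\Xi(b_k)\}$. The observation now gives (C2).
\end{prf}

\begin{rem}
One cannot drop $\sigma$-compactness from Theorem \ref{thm:main}. Cornulier \cite{Cor} proved that every isometric action of the discrete group $A_5^\BN$ on a metric space has bounded orbits. As he points out, such a group satisfies (T4), but it fails (T1) because it is not finitely generated.
\end{rem}

\appendix
\section{Classical fixed point arguments}

Here we prove the implications $(1)\Rightarrow(4)$. Two elementary facts from functional analysis will be used.
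\begin{itemize}
\item A continuous map from a compact space to a locally convex space has a weak integral against any Borel probability measure, provided that the closed convex hull of its range is compact \cite[Theorem 3.27]{Rud}.
\item A non-empty bounded subset of a Hilbert space lies in a unique closed ball of least radius \cite[Lemma 2.2.7]{BHV}.
\end{itemize}
The first lemma is the averaging argument behind \cite{Day}. The second is Delorme's implication, proved as in \cite[\S2.12]{BHV}.

\begin{lem}\label{lem:average}
(A1) implies (A4), and (C1) implies (C4).
\end{lem}
\begin{prf}
Let $\alpha$ be the given action, on a space $Y$. In the first case, $Y=E^*$ has the weak$^*$-topology, $y\in Y$ is a point with bounded orbit, and $m$ is a left invariant mean. In the second case, $y\in Y$ is arbitrary and $m$ is the normalized Haar integral.

There exists $b\in Y$ such that
$$p(b)=m\big(t\mapsto p(\alpha_t(y))\big)$$
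for every continuous linear functional $p$ on $Y$. In the first case, these functionals are the elements of $E$, and the formula defines $b\in E^*$. In the second case, the closed convex hull of the orbit is totally bounded and complete, hence compact, and $b$ is the weak integral of the orbit map.

As $m(1)=1$, the formula persists for continuous affine functions, such as $p\circ\alpha_s$. Thus, $p(\alpha_s(b))=m\big(t\mapsto p(\alpha_{st}(y))\big)=p(b)$ for all $p$ and $s$, and $b$ is a fixed point.
\end{prf}

\begin{lem}
(T1) implies (T4).
\end{lem}
\begin{prf}
Let $\alpha$ be a continuous isometric affine action on $\KH$. For $n\geq1$, the kernel
$$e^{-\|\xi-\eta\|^2/n}=e^{-\|\xi\|^2/n}\,e^{-\|\eta\|^2/n}\sum_{k\geq0}\frac{(2\,{\rm Re}\la\xi,\eta\ra)^k}{n^k\,k!}$$
is positive definite, by the Schur product theorem. So there is a Hilbert space $\KH_n$, densely spanned by unit vectors $v_n(\xi)$ ($\xi\in\KH$), with $\la v_n(\xi),v_n(\eta)\ra=e^{-\|\xi-\eta\|^2/n}$. Note that $v_n$ is continuous, and that $v_n(\xi)\to0$ weakly as $\|\xi\|\to\infty$.

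The formula $\pi_n(s)v_n(\xi):=v_n(\alpha_s(\xi))$ defines a continuous unitary representation. Since $\la\pi_n(s)v_n(0),v_n(0)\ra\to1$ uniformly on compact sets, $\bigoplus_n\pi_n$ has almost invariant unit vectors. By (T1), some $\pi_n$ has an invariant vector $w\neq0$. Choose $\xi$ with $\la v_n(\xi),w\ra\neq0$. The function $\eta\mapsto\la v_n(\eta),w\ra$ is constant on the orbit of $\xi$ and tends to zero as $\|\eta\|\to\infty$, so this orbit is bounded. The centre of the smallest closed ball containing it is a fixed point.
\end{prf}

\end{document}
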